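\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dt}[1]{\mathsf{#1}^{\mathsf{dt}}}
\newcommand{\Ada}{\mathsf{Ada}}
\newcommand{\weight}{\mathsf{weight}}
\newcommand{\hdeg}{\widehat{\mathrm{deg}}}
\newcommand{\alg}{\mathcal{A}}

\title{Adaptivity vs Postselection: A Direct Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen (2016) proved that if a partial function $f$ or its negation has no efficient small bounded-error query algorithm, then adaptive queries to $f$ cannot be answered efficiently even with postselection. We give one short proof that covers both the quantum and the classical case.

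The proof is a reduction. We plant the input of $f$ in a random instance of the adaptive problem, run the postselecting algorithm, and treat failure as rejection. A lemma about arbitrary positive functions says how to choose the instance. The argument needs no polynomials or conical juntas, and neither $\mathsf{PostBQP}=\mathsf{PP}$ nor $\mathsf{SBQP}=\mathsf{A0PP}$. The same lemma gives Chen's quantitative lower bounds and his hardness amplification theorem, each with better constants.
\end{abstract}

\section{Introduction}

\subsection{Background}

A postselecting algorithm may fail on almost every run, provided that it is usually right when it succeeds. This gives the classes $\mathsf{PostBPP}$~\cite{HHT} and $\mathsf{PostBQP}=\mathsf{PP}$~\cite{Aar}. Both can answer parallel queries to $\mathsf{NP}$, but Beigel~\cite{Bei94} found an oracle relative to which neither can answer adaptive ones. Chen~\cite{Chen} asked which other problems behave like this, and found a general sufficient condition in query complexity. It concerns the following function.

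\begin{defi}[Adaptive construction~\cite{Chen}]
Let $f:D\to\{0,1\}$ with $D\subseteq\{0,1\}^M$. Put $\Ada_{f,0}:=f$. For $d\ge1$, $w\in D$ and $u,v\in D^{2^d-1}$, put
\[
\Ada_{f,d}(u,w,v):=\begin{cases}\Ada_{f,d-1}(u)&\text{if }f(w)=0,\\ \Ada_{f,d-1}(v)&\text{if }f(w)=1.\end{cases}
\]
For a family $\mathbf f$, let $\Ada_{\mathbf f}$ consist of all $\Ada_{f,d}$ with $f\in\mathbf f$ and $d\ge0$.
\end{defi}

An input thus consists of $2^{d+1}-1$ \emph{blocks} from $D$, and $d+1$ adaptive evaluations of $f$ determine the output. Chen writes the block $w$ first. We put it in the middle, which changes no complexity measure.

\subsection{Our results}

We give a simpler proof of Chen's main result, which has two cases~\cite[Theorems 1.4 and 1.5]{Chen}. The classes are defined in Section~\ref{sec:pre}.

\begin{theo}[Quantum case]\label{th:q}
If $\mathbf f\notin\dt{SBQP}\cap\dt{coSBQP}$, then $\Ada_{\mathbf f}\notin\dt{PostBQP}$.\footnote{Chen also states the conclusion for $\dt{PP}$, which is the same class by~\cite{Aar}. Remark~\ref{rem:pp} proves that form directly.}
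\end{theo}

\begin{theo}[Classical case]\label{th:c}
If $\mathbf f\notin\dt{SBP}\cap\dt{coSBP}$, then $\Ada_{\mathbf f}\notin\dt{PostBPP}$.
\end{theo}

Both come from the first of the following two bounds. Throughout, $f$ is a partial function, $d\ge0$ is an integer and $T\ge0$ is real.

\begin{theo}\label{th:post}
\leavevmode
\begin{enumerate}
\item[(a)] If $\dt{SBP}(f)$ or $\dt{coSBP}(f)$ exceeds $T$, then $\dt{PostBPP}(\Ada_{f,d})>\min(T/2,\,2^d-1)$.
\item[(b)] If $\dt{SBQP}(f)$ or $\dt{coSBQP}(f)$ exceeds $T+4$, then $\dt{PostBQP}(\Ada_{f,d})>\min(T/2,\,2^d-1)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:pp}
If $\hdeg_+(f)$ or $\hdeg_-(f)$ exceeds $T$, then $\dt{PP}(\Ada_{f,d})>\min(T/4,\,2^{d+1})$.
\end{theo}

These contain Chen's quantitative theorems~\cite[Theorems 1.6 and 1.7]{Chen}. Under the same hypotheses, he has $\min(T/5,(2^d-1)/5)$ in Theorem~\ref{th:post}(a) and $\min(T/4,2^{d-1})$ in Theorem~\ref{th:pp}.

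The idea is as follows. Take a postselecting algorithm for $f$ and reject whenever it fails. This would be a small bounded-error algorithm, except that success might be far more likely on $0$-inputs than on $1$-inputs. An algorithm for $\Ada_{f,d}$ contains many algorithms for $f$, obtained by fixing all blocks but one. They form chains of length $n=2^{d+1}-1$, and a success probability confined to $[\alpha,1]$ cannot shrink by more than a factor $\alpha^{-1/n}$ at every link of a chain. The minimax theorem then gives a mixture of these algorithms for which the obstacle disappears.

\subsection{Applications in oracle separations and hardness amplification}

Chen used his $\dt{PP}$ bound to construct oracles relative to which $\mathsf{PP}$ fails to contain $\mathsf{P}^{\mathsf{NP}}$ and $\mathsf{P}^{\mathsf{SZK}}$, respectively (see~\cite{BCHTV} for a stronger separation). Theorem~\ref{th:pp} can be used there without change. We also recover his amplification theorem.

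\begin{theo}\label{th:amp}
If $\deg_+^{2/3}(f)>T$, then no polynomial of degree at most $T$ is within $\frac12-2^{-2^{d+1}+1}$ of $\Ada_{f,d}$ everywhere on its domain.
\end{theo}

In~\cite[Theorem 1.9]{Chen} the error is $\frac12-2^{-2^d+1}$, and the polynomial must also be bounded outside the domain.

\paragraph*{Comparison with previous proofs}
\begin{itemize}
\item The closest work is Chen's, which is the only earlier proof of Theorems~\ref{th:q} and~\ref{th:c} that we know. In the quantum case he passes to polynomials, using $\mathsf{PostBQP}=\mathsf{PP}$~\cite{Aar}, $\mathsf{SBQP}=\mathsf{A0PP}$~\cite{Kup} and a characterization of $\dt{A0PP}$ by low-weight degree. He obtains hard distributions for $f$ by minimax, and carries an inequality up the tree by an induction with three hybrid steps per level. The classical case has its own development: conical juntas, a dual characterization of $\dt{SBP}$, error reduction and a second induction.

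We keep two of his ingredients, the minimax theorem and a chain of hybrids. (Unrolling his induction gives the sorted inputs of Section~\ref{sec:plant}.) What is new is to apply them only to the \emph{success probability}, viewed as an arbitrary positive function. That step involves neither the hardness of $f$ nor the model of computation. So it is done once, and none of the characterizations above is needed.

\item The geometric growth of a polynomial along an alternating chain goes back to Beigel's lower bound for \textsf{ODD-MAX-BIT}~\cite{Bei94}. Thaler~\cite{Tha} extended that bound to all inner functions of large one-sided approximate degree by constructing a dual polynomial.

\item Three other ideas have precedents. The link between $k$ adaptive queries and $2^k-1$ alternations is familiar from the mind-change technique~\cite{Bei91}. Drucker~\cite{Dru} plants an input among instances chosen by minimax in his work on instance compression. Postselection with a nearly input-independent success probability is known to fall into smaller classes~\cite{MN,GLMWZ}.
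\end{itemize}

\subsection{Paper organization}

Section~\ref{sec:pre} fixes the definitions. Sections~\ref{sec:plant} and~\ref{sec:main} contain the whole proof of Theorems~\ref{th:q}--\ref{th:post}. Sections~\ref{sec:pp} and~\ref{sec:amp} derive the two statements about polynomials.

\section{Preliminaries}\label{sec:pre}

The complexity measures are those of~\cite{Chen}. Logarithms are to base $2$.

\subsection{Query complexity classes}

Each measure below is the least cost of an algorithm of the stated kind for $f$. We write $t$ for the worst-case number of queries. The conditions apply only to inputs in the domain of $f$.

\paragraph*{$\dt{PostBPP}$ and $\dt{PostBQP}$} A randomized (respectively, quantum) algorithm outputs $0$, $1$ or the failure symbol $*$. On every input it \emph{succeeds}, meaning that it outputs a bit, with probability at least $\alpha>0$. Given success, the bit is correct with probability at least $2/3$. The cost is $t+\log(1/\alpha)$.

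\paragraph*{$\dt{SBP}$ and $\dt{SBQP}$} A randomized (respectively, quantum) algorithm accepts every $0$-input with probability at most $\beta$. For $\dt{SBP}$, it accepts every $1$-input with probability greater than $2\beta$, and the cost is $t$. For $\dt{SBQP}$, it accepts every $1$-input with probability at least $2\beta>0$, and the cost is $t+\log(1/\beta)$. The $\mathsf{co}$-measures of $f$ are these measures of $\neg f$.

\paragraph*{$\dt{PP}$} A randomized algorithm outputs a bit that is correct with probability at least $1/2+\alpha$, where $\alpha>0$. The cost is $t+\log(1/\alpha)$.

\medskip
A family lies in the class of the same name if the measure is bounded on it by a fixed polylogarithmic function of the input length.

\subsection{One-sided approximate degree}

This subsection is needed only for Sections~\ref{sec:pp} and~\ref{sec:amp}. A \emph{one-sided $\epsilon$-approximation} of $f$ is a real polynomial with values in $[0,\epsilon]$ on $f^{-1}(0)$ and in $[1,\infty)$ on $f^{-1}(1)$. Its least possible degree is $\deg_+^\epsilon(f)$. Let $\weight(p)$ be the sum of the absolute values of the coefficients of $p$. Then $\hdeg_+(f)$ is the minimum of $\max(\deg p,\log\weight(p))$ over one-sided $\frac12$-approximations $p$ of $f$, and $\hdeg_-(f):=\hdeg_+(\neg f)$.

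Weight is a submultiplicative norm. It bounds $|p|$ on Boolean inputs, and does not grow when variables are fixed to $0$ or $1$.

\subsection{The minimax theorem}

The only outside result in our proofs is the minimax theorem for finite games.

\begin{theo}[von Neumann~\cite{vN}]\label{th:mm}
Let $R,C$ be finite nonempty sets and let $U:R\times C\to\mathbb R$. Suppose that for every distribution $\mu$ on $C$, some $\rho\in R$ has $\Ex_{c\sim\mu}U(\rho,c)\ge0$. Then some distribution $\pi$ on $R$ has $\Ex_{\rho\sim\pi}U(\rho,c)\ge0$ for every $c\in C$.
\end{theo}

\section{Proof for the quantum and classical cases}

Write $F:=\Ada_{f,d}$ and $n:=2^{d+1}-1$, so that $F$ has domain $D^n$. The hypotheses of Theorems~\ref{th:post}--\ref{th:amp} fail for constant $f$, so we assume that $f$ takes both values. Throughout, $g$ denotes either one of $f$ and $\neg f$.

\subsection{Existence of a balanced planting}\label{sec:plant}

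A \emph{planting} is a map $\rho:D\to D^n$ that puts its argument in one fixed block, fills the other blocks with constants, and satisfies $F\circ\rho\in\{f,\neg f\}$. There are finitely many plantings. A classical or quantum query to $\rho(w)$ costs at most one query to $w$.

\begin{lem}\label{lm:bal}
Let $0<\alpha\le1$, and let $s:D^n\to[\alpha,1]$ be any function. There are a random planting $\rho$ and a number $m\in[\alpha,1]$ such that $\bar s(w):=\Ex_\rho\, s(\rho(w))$ satisfies
\[
\bar s\le m\ \text{ on } g^{-1}(0),\qquad\qquad \bar s\ge\alpha^{1/n}m\ \text{ on } g^{-1}(1).
\]
\end{lem}

\begin{proof}
{\bf Step 1: sorted inputs.} If the $f$-values of the blocks read $1^i0^{n-i}$, then $F$ performs a binary search and outputs $i\bmod 2$. Indeed, this is clear for $d=0$. For $d\ge1$ the middle block is number $2^d$, so $F$ recurses on a sorted input with $i$ ones if $i<2^d$, and with $i-2^d$ ones otherwise. Either way the parity is preserved.

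If $g=\neg f$, number the blocks from right to left from now on. For either choice of $g$, it follows that
\begin{equation}\label{eq:plant}
w\mapsto(y_1,\dots,y_{i-1},w,x_{i+1},\dots,x_n)
\end{equation}
is a planting whenever all $g(y_j)=1$ and all $g(x_j)=0$.

{\bf Step 2: balancing.} Put $\lambda:=\alpha^{1/n}$. Let a planting $\rho$ play against a pair $(x,y)\in g^{-1}(0)\times g^{-1}(1)$, with payoff $s(\rho(y))-\lambda s(\rho(x))$. Given a distribution $\mu$ on pairs, draw $(x_1,y_1),\dots,(x_n,y_n)$ independently from $\mu$, and set
\[
s_i:=\Ex\, s(y_1,\dots,y_i,x_{i+1},\dots,x_n)\qquad(0\le i\le n).
\]
Since $s_n\ge\alpha\ge\lambda^ns_0$, some $i\ge 1$ has $s_i\ge\lambda s_{i-1}$. For this $i$, the random planting~\eqref{eq:plant} is independent of $(x_i,y_i)$, so its expected payoff against $\mu$ is $s_i-\lambda s_{i-1}\ge0$. Some fixed planting does at least as well.

By Theorem~\ref{th:mm}, there is a random planting with $\bar s(y)\ge\lambda\bar s(x)$ for all pairs $(x,y)$. Take $m$ to be the maximum of $\bar s$ on $g^{-1}(0)$.
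\end{proof}

\subsection{Proof for Theorems~\ref{th:q}, \ref{th:c} and~\ref{th:post}}\label{sec:main}

We begin by deducing the statements about families from Theorem~\ref{th:post}.

\begin{proof}[Proof of Theorems~\ref{th:q} and~\ref{th:c}]
Suppose that $\Ada_{\mathbf f}\in\dt{PostBQP}$. For $f\in\mathbf f$ on $M$ bits, take $d=\lceil\log M\rceil$. Then $F$ has fewer than $4M^2$ input bits, so $k:=\dt{PostBQP}(F)$ is polylogarithmic in $M$. In particular $k\le 2^d-1$ for all but finitely many $f$. For these $f$, Theorem~\ref{th:post}(b) with $T=2k$ shows that $\dt{SBQP}(f)$ and $\dt{coSBQP}(f)$ are at most $2k+4$. Thus $\mathbf f\in\dt{SBQP}\cap\dt{coSBQP}$. For the classical case, use part (a) instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:post}]
Suppose that $F$ has a postselecting algorithm $\alg$, classical or quantum, of cost
\[
t+\log(1/\alpha)\le\min(T/2,\,2^d-1).
\]
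Then $\log(1/\alpha)<n/2$, that is, $\alpha^{1/n}>1/\sqrt2$. Apply Lemma~\ref{lm:bal} to the success probability $s(z):=\Pr[\alg(z)\ne *]$.

On input $w\in D$, a \emph{trial} draws $\rho$ and runs $\alg$ on $\rho(w)$. It accepts if $\alg$ outputs the bit that $F\circ\rho$ takes on $g^{-1}(1)$, and rejects if $\alg$ outputs the other bit or fails.
\begin{itemize}
\item If $g(w)=0$, the trial accepts when $\alg$ succeeds and is wrong. This has probability at most $\frac13\bar s(w)\le m/3$.
\item If $g(w)=1$, the trial accepts when $\alg$ succeeds and is right. This has probability at least $\frac23\bar s(w)>\sqrt2\,m/3$.
\end{itemize}
Run two independent trials and accept if both accept. This takes $2t$ queries. It accepts $0$-inputs of $g$ with probability at most $\beta:=m^2/9$, and $1$-inputs with probability greater than $2\beta$.

If $\alg$ is classical, we get $\dt{SBP}(g)\le2t\le T$. If $\alg$ is quantum, then $m\ge\alpha$ gives $\dt{SBQP}(g)\le2t+\log(9/\alpha^2)\le T+4$. These bounds hold for both $g=f$ and $g=\neg f$, contradicting the hypothesis.
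\end{proof}

\subsection{Proof for Theorem~\ref{th:pp}}\label{sec:pp}

For a polynomial, the absolute value takes the place of the success probability.

\begin{lem}\label{lm:poly}
Let $2^{-n}\le\delta\le1$, and let $p$ be a polynomial with values in $[\delta,1]$ on $F^{-1}(1)$ and in $[-1,-\delta]$ on $F^{-1}(0)$. Then $g$ has a one-sided $\frac23$-approximation $r$ with $\deg r\le\deg p$ and $\weight(r)\le2\,\weight(p)/\delta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lm:bal} with $s=|p|$ and $\alpha=\delta$, noting that $\delta^{1/n}\ge1/2$. Let $\sigma_\rho$ be $1$ if $F\circ\rho=g$ and $-1$ otherwise, and put
\[
q(w):=\Ex_\rho\big[\sigma_\rho\, p(\rho(w))\big].
\]
On $g^{-1}(0)$ we have $q=-\bar s\in[-m,0]$, and on $g^{-1}(1)$ we have $q=\bar s\ge m/2$. Rescaling as in~\cite{Chen}, we see that $r:=\frac23(1+q/m)$ is a one-sided $\frac23$-approximation of $g$. Fixing variables and averaging increase neither degree nor weight. So $\deg r\le\deg p$ and $\weight(r)\le1+\weight(p)/\delta$, which suffices because $\weight(p)\ge\delta$.
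\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pp}]
Suppose that $F$ has a $\dt{PP}$ algorithm $\alg$ of cost $k=t+\log(1/\alpha)\le\min(T/4,2^{d+1})$. Let $p(z):=\Pr[\alg(z)=1]-\Pr[\alg(z)=0]$. This is an average of decision trees of depth at most $t$ with outputs $\pm1$. Each tree is a signed sum of at most $2^t$ products of at most $t$ literals. Hence $p$ is a polynomial of degree at most $t$ and weight at most $4^t$.

Since $k\le n+1$, Lemma~\ref{lm:poly} applies with $\delta=2\alpha\ge2^{-n}$. It gives $r$ of degree at most $t$ and weight at most $4^t/\alpha\le2^{2k}$. As $(2/3)^2<1/2$, the square $r^2$ is a one-sided $\frac12$-approximation of $g$. Its degree is at most $2t$ and its weight is at most $2^{4k}$. Thus $\hdeg_+(g)\le4k\le T$ for both choices of $g$, a contradiction.
\end{proof}

\begin{rem}\label{rem:pp}
The $\dt{PP}$ form of Theorem~\ref{th:q} can be obtained without~\cite{Aar} by realizing the square as a probability, which is the idea behind $\mathsf{A0PP}\subseteq\mathsf{SBQP}$~\cite{Kup}. Take a $\dt{PP}$ algorithm for $F$ of cost $k\le2^{d+1}$, with $q$ and $m\in[2\alpha,1]$ as above. Then $a:=(q+m)/(1+m)$ is the mean of a distribution $\pi$ on $\pm1$-valued trees $\tau$ of depth at most $t$. Prepare $\sum_\tau\sqrt{\pi(\tau)}\,|\tau\rangle$, apply the phase $\tau(w)$ using $2t$ queries, and accept if a measurement finds the initial state. The acceptance probability $a(w)^2$ is at most $\beta:=(m/(1+m))^2$ on $g^{-1}(0)$ and at least $9\beta/4$ on $g^{-1}(1)$. Since $\beta\ge\alpha^2$, we get $\dt{SBQP}(g)\le2k$. Now take $d=\lceil\log M\rceil$ as before.
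\end{rem}

\subsection{Application in hardness amplification}\label{sec:amp}

\begin{proof}[Proof of Theorem~\ref{th:amp}]
Suppose that $P$ has degree at most $T$ and $|P-F|\le\frac12-2^{-n}$ on $D^n$. Then Lemma~\ref{lm:poly}, with $p=P-\frac12$, $\delta=2^{-n}$ and $g=f$, gives $\deg_+^{2/3}(f)\le T$.
\end{proof}

\begin{rem}
Lemmas~\ref{lm:bal} and~\ref{lm:poly} use only that $F$ equals $i\bmod2$ when the $f$-values read $1^i0^{n-i}$. This also holds for $\textsf{ODD-MAX-BIT}_n\circ f$, for every $n$. So the same lines prove a version of Thaler's amplification theorem~\cite{Tha}, with error $\frac12-2^{-n}$.
\end{rem}

\end{document}
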